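\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mo}{\mathrm{Mo}}
\newcommand{\code}{\mathcal{C}}

\begin{document}

\title[The Borel conjecture for Alexandrov $3$-spaces]{The Borel conjecture fails for three-dimensional Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every closed three-dimensional Alexandrov space that is not a manifold is homotopy equivalent to infinitely many pairwise non-homeomorphic hyperbolic Alexandrov $3$-spaces. This settles the Borel conjecture for Alexandrov $3$-spaces: a closed aspherical Alexandrov $3$-space is topologically rigid exactly when it is a manifold. Rigidity also fails among the spaces that admit locally $\mathrm{CAT}(0)$ metrics.
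\end{abstract}

\maketitle

\section{Introduction}

Alexandrov spaces with curvature bounded below appear as limits and as quotients of Riemannian manifolds, and one would like to know how much of the topology of manifolds they retain. In dimension three the two classes are very close. A closed (i.e.\ compact, connected and boundaryless) Alexandrov $3$-space is a manifold away from finitely many \emph{topologically singular} points, near which it is a cone over $\RP^2$. Galaz-Garc\'ia and Guijarro \cite{GG} extended to these spaces both geometrization and the generalized Poincar\'e conjecture.

This article concerns a third basic property of $3$-manifolds, the \emph{Borel conjecture}: homotopy equivalent closed aspherical $3$-manifolds are homeomorphic. The problem of extending it to Alexandrov $3$-spaces is raised in \cite[Section~6]{NZ}, \cite[Remark~3.12]{G} and \cite{BNZ}. The following cases are known.

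\begin{theorem}[N\'u\~nez-Zimbr\'on \cite{NZ}, B\'arcenas and N\'u\~nez-Zimbr\'on \cite{BNZ}]
\label{THM:KNOWN}
Two homotopy equivalent, closed, aspherical Alexandrov $3$-spaces are homeomorphic under either of the following hypotheses:
\begin{itemize}
\item[1.] Both admit an effective, isometric circle action.
\item[2.] Both are irreducible and have curvature $\geq -1$, diameter $\leq D$ and volume less than a certain constant $\varepsilon(D)>0$.
\end{itemize}
\end{theorem}

In both cases the proof shows that the spaces are manifolds, and it was conjectured in \cite{BNZ} that every closed aspherical Alexandrov $3$-space is a manifold (see also \cite[Conjecture~5.1]{Survey}). This would have implied the Borel conjecture, but Kapovich \cite{K} found aspherical examples with topologically singular points. His note does not address their rigidity, and to our knowledge no such space has been shown to be either rigid or non-rigid.

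We decide the question for all of them. Call a closed Alexandrov $3$-space \emph{hyperbolic} if it is a hyperbolic manifold, or the quotient of one by an isometric involution with isolated fixed points. Such a space has curvature $\geq -1$. Our main theorem does not require asphericity.

\begin{theorem}
\label{THM:MAIN}
Let $X$ be a closed Alexandrov $3$-space that is not a manifold. Then there are closed hyperbolic Alexandrov $3$-spaces $X_1,X_2,\ldots$ with the following properties:
\begin{itemize}
\item[1.] Every $X_j$ is homotopy equivalent to $X$.
\item[2.] No two of the $X_j$ are homeomorphic.
\item[3.] The sequence $\vol(X_j)$ is strictly increasing and bounded.
\end{itemize}
\end{theorem}

Thus Mostow rigidity fails for these spaces, and volume is not a homotopy invariant. Even the positively curved space $\Susp(\RP^2)$ shares its homotopy type with infinitely many hyperbolic spaces. In the aspherical case we obtain a complete answer to the rigidity problem.

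\begin{theorem}
\label{THM:BOREL}
For a closed, aspherical Alexandrov $3$-space $X$, the following are equivalent:
\begin{itemize}
\item[1.] $X$ is a manifold.
\item[2.] Every closed Alexandrov $3$-space homotopy equivalent to $X$ is homeomorphic to $X$.
\item[3.] Up to homeomorphism, only finitely many closed Alexandrov $3$-spaces are homotopy equivalent to $X$.
\item[4.] $\pi_1(X)$ is a Poincar\'e duality group.
\end{itemize}
\end{theorem}

Applied to Kapovich's examples, or to those in Section~\ref{S:CAT}, this disproves the Borel conjecture for Alexandrov $3$-spaces. The counterexamples can be taken to be irreducible (Remark~\ref{R:IRREDUCIBLE}), and they remain counterexamples after multiplication by tori (Corollary~\ref{C:HIGHER}).

For manifolds of dimension at least five, Bartels and L\"uck \cite{BL} proved the Borel conjecture when the fundamental group is $\mathrm{CAT}(0)$. One might therefore hope for rigidity among the Alexandrov $3$-spaces whose underlying topological space also admits a locally $\mathrm{CAT}(0)$ metric. This fails as well.

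\begin{theorem}
\label{THM:CAT}
For every $r\geq 1$ there is a homotopy type containing at least
\[
\frac{2^{r(r-1)/2}}{(2r)!}
\]
pairwise non-homeomorphic closed Alexandrov $3$-spaces, each of which has $2r$ topologically singular points and admits a locally $\mathrm{CAT}(0)$ metric. This number tends to infinity with $r$.
\end{theorem}

Our use of blocks and branched covers follows the classification of local circle actions on Alexandrov $3$-spaces by Galaz-Garc\'ia and N\'u\~nez-Zimbr\'on \cite{GNZ}. They confine the topologically singular points to standard blocks, rebuild the space by gluing the blocks to a $3$-manifold, and obtain a metric by way of the orientable double branched cover. A block with fixed points kills the fiber, and hence absorbs twists of the gluing map along the fiber, as in the work of Orlik and Raymond \cite{OR}. A similar absorption occurs here in spaces without symmetry, where we start from the block that has to be excluded in \cite{GNZ}, the space $B(pt)$ of Mitsuishi and Yamaguchi \cite{MY}. Its fibers are null-homotopic, although their lifts to the branched cover are essential. After adding a handle, we find a twist that the block absorbs up to homotopy, but which performs a hyperbolic Dehn surgery on the branched cover.

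Several other ideas are borrowed. Hyperbolic exteriors are supplied by a theorem of Myers \cite{My}. Surgery on null-homotopic hyperbolic knots was used by Boileau and Wang \cite{BW} to produce degree one maps of $3$-manifolds. Theorem~\ref{THM:CAT} uses Gromov's hyperbolization \cite{Gr} and the binary codes that Puppe \cite{Pu} and Kreck and Puppe \cite{KP} attach to involutions. We also mention two related results. Every finitely presented group is the fundamental group of a closed Alexandrov $3$-space (see Panov and Petrunin \cite{PP}), and topological rigidity fails for another class of singular spaces, the quotients of Davis complexes (see Stark \cite{Stark}).

Section~\ref{S:PRELIM} collects the results that we quote on Alexandrov spaces, hyperbolic manifolds and free groups. The blocks are described in Section~\ref{S:BLOCKS}. In Section~\ref{S:CONSTRUCTIONS} we reglue them to produce spaces in a given homotopy type. Theorems~\ref{THM:MAIN} and~\ref{THM:BOREL} are proved in Section~\ref{S:RIGIDITY}, and Theorem~\ref{THM:CAT} in Section~\ref{S:CAT}.

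\section{Preliminaries}
\label{S:PRELIM}

General references are \cite{BGP} for Alexandrov geometry and \cite{AFW} for $3$-manifolds.

\subsection*{Three-dimensional Alexandrov spaces}
We use the following facts, for which we refer to \cite{GG} and \cite[Section~2]{GNZ}. A closed Alexandrov $3$-space $X$ is obtained from a compact $3$-manifold $X_0$, whose boundary consists of an even number $2r$ of projective planes, by coning off each boundary component. Conversely, a connected space of this form underlies a smooth orbifold with singularities $\mathbb{R}^3/\{\pm1\}$, and any Riemannian orbifold metric makes it an Alexandrov space. We always fix such a smooth structure. Since $\chi(X_0)=\chi(\partial X_0)/2=r$, and both $\RP^2$ and its cone have Euler characteristic one,
\begin{equation}
\label{EQ:EULER}
\chi(X)=r.
\end{equation}

If $r>0$, then $X=\tilde X/\iota$, where $\tilde X$ is a closed, connected, orientable $3$-manifold and $\iota$ is a smooth orientation-reversing involution with $2r$ fixed points. One calls $\tilde X$ the \emph{orientable double branched cover} of $X$. Over the set $X_{\mathrm{reg}}$ of manifold points it is the orientation cover. Hence $\pi_1(\tilde X)$ is the orientation-preserving subgroup of $\pi_1(X_{\mathrm{reg}})$, and its isomorphism type depends only on the homeomorphism type of $X$.

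\subsection*{Hyperbolic manifolds}
The \emph{exterior} of a properly embedded $1$-manifold in a compact $3$-manifold is the complement of an open tubular neighborhood.

\begin{thm}[Myers, Thurston]
\label{T:MYERS}
Let $W_0$ be a compact, connected $3$-manifold and let $J\subset W_0$ be a non-empty finite union of disjoint, properly embedded arcs. Suppose that every component of $\partial W_0$ is a Klein bottle that meets $J$. Then $J$ is homotopic, relative to $\partial J$, to a union of disjoint, properly embedded arcs whose exterior has a hyperbolic metric with totally geodesic boundary.
\end{thm}

Indeed, \cite[Theorem~1.1]{My}, which does not assume orientability, makes the exterior \emph{excellent}. This means that it is a $P^2$-irreducible, boundary-irreducible Haken manifold, not a ball, in which every properly embedded, connected, incompressible surface of zero Euler characteristic is boundary-parallel. Here all boundary components of the exterior have negative Euler characteristic, so the metric is given by Thurston's hyperbolization of Haken manifolds \cite{T2}.

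We also need hyperbolization and Dehn surgery for manifolds bounded by tori (see \cite{T2}, \cite[Theorems~5.8.2 and~6.5.6]{T1} and \cite[Chapter~E]{BP}). A subgroup of the fundamental group is \emph{peripheral} if it preserves a boundary component of the universal cover.

\begin{thm}[Thurston]
\label{T:THURSTON}
Let $E$ be a compact, connected, orientable, irreducible $3$-manifold whose boundary is a non-empty union of tori. Suppose that $\pi_1(E)$ is not virtually abelian and that all its subgroups isomorphic to $\Z^2$ are peripheral. Then the following hold:
\begin{itemize}
\item[(1)] The interior of $E$ has a complete hyperbolic metric of finite volume.
\item[(2)] Let $E_1,E_2,\ldots$ be closed Dehn fillings of $E$ such that, on each boundary torus, the filling slopes are pairwise distinct. Then, for large $n$, the manifold $E_n$ is hyperbolic and $\vol(E_n)<\vol(E)$. Moreover, $\vol(E_n)\to\vol(E)$.
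\end{itemize}
\end{thm}

\begin{thm}[Dinkelbach and Leeb \cite{DL}]
\label{T:DL}
A smooth action of a finite group on a closed hyperbolic $3$-manifold is smoothly conjugate to an isometric action.
\end{thm}

\subsection*{Free groups}
Let $\mathcal{S}$ be a finite set of cyclically reduced words in a basis of a finitely generated free group. The vertices of the \emph{Whitehead graph} of $\mathcal{S}$ are the basis elements and their inverses. There is an edge from $p$ to $q^{-1}$ whenever the letter $q$ cyclically follows the letter $p$ in a word of $\mathcal{S}$. The set $\mathcal{S}$ is \emph{separable} if the group is a free product of two non-trivial subgroups such that each element of $\mathcal{S}$ is conjugate into one of them.

\begin{thm}[Whitehead, Stallings; see \cite{St}]
\label{T:WHITEHEAD}
The Whitehead graph of a separable set is disconnected or has a cut vertex.
\end{thm}

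\section{Singular blocks}
\label{S:BLOCKS}

We now describe two blocks, each with two topologically singular points, and the curve along which we will twist.

\subsection*{The block $B(pt)$}
Let $V=S^1\times D^2\subset\mathbb{C}^2$ and let $\alpha\colon V\to V$ be the involution
\[
\alpha(z,w)=(\bar z,-w).
\]
It reverses orientation and fixes only the points $(\pm1,0)$. The quotient $B=V/\alpha$ is the space $B(pt)$ of \cite{MY}. It deformation retracts onto the interval $(S^1\times\{0\})/\alpha$, so it is contractible.

For $w\neq0$, the circle $S^1\times\{w\}$ maps homeomorphically onto a circle in $B$, which we call a \emph{fiber}. The boundary $\partial B$ is a Klein bottle, and the fibers in it form a circle bundle over $\partial D^2/\{\pm1\}$. Fix two distinct fibers $u_0,u_1\subset\partial B$. They are two-sided and cut $\partial B$ into two annuli $A_0$ and $A_1$.

\subsection*{Handle blocks}

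\begin{definition}
A \emph{handle block} is a space $Y$ obtained by attaching a $1$-handle to $B$, with one foot in the interior of $A_0$ and the other in the interior of $A_1$.
\end{definition}

Choose an embedded arc $\beta\subset\partial Y$, with interior disjoint from $u_0\cup u_1$, that runs in $A_0$ from $u_0$ to the handle, then once over the handle, and then in $A_1$ to $u_1$. A regular neighborhood $P$ of $u_0\cup\beta\cup u_1$ in $\partial Y$ consists of two annuli joined by a band, so it is a pair of pants. Two of its boundary curves are parallel copies of $u_0$ and $u_1$. We denote the third by $a$ and call it the \emph{twisting curve} of $Y$. It is two-sided, being a boundary curve of $P$.

\begin{lem}
\label{L:ABSORB}
Let $\tau\colon\partial Y\to\partial Y$ be a Dehn twist along $a$ and let $f\colon\partial Y\to Y$ be the inclusion. Then $f\circ\tau^n$ is homotopic to $f$ for every $n\in\Z$.
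\end{lem}

\begin{proof}
Since $B$ is contractible, $Y$ is homotopy equivalent to a circle. Hence two maps $\partial Y\to Y$ are homotopic as soon as they agree on $H_1(\partial Y;\Z)$. For any class $c$ in this group, $\tau^n_*c-c$ is a multiple of $[a]$. The pair of pants $P$ shows that $[a]=\pm[u_0]\pm[u_1]$. Both $u_0$ and $u_1$ lie in $B$, so $f_*[a]=0$.
\end{proof}

\subsection*{The branched cover of a handle block}
The orientable double branched cover $\tilde Y$ of $Y$ is the solid torus $V$ with two $1$-handles attached. It is a handlebody of genus three. Its fundamental group is free on the class $u$ of the core of $V$ and two classes $x$ and $y$, each of which runs once over one of the handles.

\begin{lem}
\label{L:WORDS}
The preimage of $a$ consists of two simple closed curves $a'$ and $a''$ in $\partial\tilde Y$. They have the following properties:
\begin{itemize}
\item[1.] Up to conjugation and inversion, they represent the elements
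\begin{equation}
\label{EQ:WORDS}
uxu^{\epsilon}x^{-1}\quad\text{and}\quad uyu^{\delta}y^{-1}
\end{equation}
of $\pi_1(\tilde Y)$, for some $\epsilon,\delta\in\{\pm1\}$. In particular, they are essential and not isotopic in $\partial\tilde Y$.
\item[2.] A non-trivial element of $\pi_1(\tilde Y)$ preserves at most one component of the preimage of $a'\cup a''$ in the universal cover of $\tilde Y$.
\item[3.] Every component of $\partial\tilde Y\setminus(a'\cup a'')$ is $\pi_1$-injective in $\tilde Y$.
\end{itemize}
\end{lem}

\begin{proof}
The curves $u_0$ and $u_1$ lift to closed curves. Therefore $P$ lifts to two disjoint pairs of pants, and $a$ lifts to two closed curves. Each lift of $P$ is a neighborhood of two circles of the form $S^1\times\{w\}$ together with a lift of $\beta$ joining them. The two lifts of $\beta$ run over different handles. Thus one lift of $a$ represents $u^{\pm1}\gamma u^{\pm1}\gamma^{-1}$, where $\gamma=u^px^{\pm1}u^q$ for some integers $p$ and $q$ and the signs are independent. The factor $u^q$ cancels and $u^p$ is removed by conjugation. A cyclic permutation and an inversion, if needed, give the first word in \eqref{EQ:WORDS}. The other lift gives the second word. This proves part~1.

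Both words are cyclically reduced. The first contains the letter $x$ (with exponent $+1$) exactly once, so it is not a proper power. The same holds for the second. Each therefore generates a maximal cyclic subgroup, and such subgroups of a free group are malnormal. Moreover, no non-trivial power of the first word is conjugate to a power of the second, as the latter does not involve $x$. It follows that the stabilizers of two distinct components of the preimage of $a'\cup a''$ intersect trivially. This is part~2.

Suppose that part~3 fails. By the loop theorem there is a properly embedded disk $\Delta\subset\tilde Y$ whose boundary is an essential curve in $\partial\tilde Y\setminus(a'\cup a'')$. A disk in $\partial\tilde Y$ bounded by $\partial\Delta$ would contain $a'$ or $a''$, which is impossible by part~1. So $\partial\Delta$ is essential in $\partial\tilde Y$. Whether or not $\Delta$ separates, cutting along it decomposes $\pi_1(\tilde Y)$ as a non-trivial free product in which each of $a'$ and $a''$ is conjugate into a factor. Hence the set \eqref{EQ:WORDS} is separable.

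On the other hand, the first word contributes the edges
\[
\{u,x^{-1}\},\quad \{x,u^{-\epsilon}\},\quad \{u^{\epsilon},x\},\quad \{x^{-1},u^{-1}\}
\]
to the Whitehead graph, and the second contributes the analogous edges with $y$ in place of $x$. So the graph is the complete bipartite graph on $\{u^{\pm1}\}$ and $\{x^{\pm1},y^{\pm1}\}$. It is connected and has no cut vertex, contradicting Theorem~\ref{T:WHITEHEAD}.
\end{proof}

\section{Constructing spaces in a given homotopy type}
\label{S:CONSTRUCTIONS}

Let $X$ be a closed Alexandrov $3$-space with $2r>0$ topologically singular points. We first cut $X$ into handle blocks and a hyperbolic manifold (Proposition~\ref{P:DECOMPOSITION}). We then change the gluing maps and determine the effect on $X$ and on $\tilde X$ (Proposition~\ref{P:TWIST}).

\begin{prop}
\label{P:DECOMPOSITION}
There are disjoint handle blocks $Y_1,\ldots,Y_r\subset X$ such that the closure $W$ of their complement is a connected $3$-manifold admitting a hyperbolic metric with totally geodesic boundary.
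\end{prop}

\begin{proof}
Join the topologically singular points in pairs by $r$ disjoint smooth arcs that are radial near their endpoints. The preimage of one of these arcs is a smooth circle in $\tilde X$. Parametrize it by $\theta\in\mathbb{R}/2\pi\Z$ so that $\iota(\theta)=-\theta$.

Choose an $\iota$-invariant Riemannian metric and a parallel orthonormal frame $e(\theta)$, $\theta\in[-\pi,\pi]$, of the normal bundle of the circle. At a fixed point, $d\iota=-\mathrm{id}$. So the parallel frames $d\iota(e(\theta))$ and $-e(-\theta)$ agree at $\theta=0$, and hence everywhere. Taking $\theta=\pi$ gives $e(\pi)=e(-\pi)$. The normal exponential map therefore identifies a thin tubular neighborhood of the circle equivariantly with $(V,\alpha)$.

We obtain disjoint copies $B_1,\ldots,B_r$ of $B$ in $X$ that contain all topologically singular points. The closure $W_0$ of their complement is a connected manifold bounded by $r$ Klein bottles. Choose disjoint, properly embedded arcs $J_1,\ldots,J_r$ in $W_0$ such that $J_i$ has one endpoint in the interior of each of the annuli $A_0,A_1\subset\partial B_i$. By Theorem~\ref{T:MYERS}, we may assume that the exterior $W$ of these arcs is hyperbolic with totally geodesic boundary. Let $Y_i$ be the union of $B_i$ and the tubular neighborhood of $J_i$.
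\end{proof}

Let $a_i\subset\partial Y_i$ be a twisting curve. Let $\tau\colon\partial W\to\partial W$ restrict on each $\partial Y_i$ to a Dehn twist, in either direction, supported in an annular neighborhood of $a_i$. Write $f\colon\partial W\to Y_1\sqcup\cdots\sqcup Y_r$ for the inclusion, and define
\[
X(n)=(Y_1\sqcup\cdots\sqcup Y_r)\cup_{f\circ\tau^n}W,\qquad n\in\Z.
\]
Then $X(0)=X$. Every $X(n)$ is a closed, connected, smooth orbifold with $2r$ singular points of type $\mathbb{R}^3/\{\pm1\}$.

Let $\tilde W$ and $\tilde Y_i$ be the preimages of $W$ and $Y_i$ in $\tilde X$. The manifold $W$ is non-orientable because its boundary is, so $\tilde W$ is connected. The preimage of $a_1\cup\cdots\cup a_r$ is a link $L\subset\partial\tilde W$ with $2r$ components. Let $E$ be the exterior of $L$ in $\tilde X$. On the $\ell$-th torus of $\partial E$, let $\mu_\ell$ be the meridian and let $\lambda_\ell$ be the longitude determined by the surface $\partial\tilde W$.

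\begin{prop}
\label{P:TWIST}
For every $n\in\Z$ the following hold:
\begin{itemize}
\item[1.] The space $X(n)$ is homotopy equivalent to $X$.
\item[2.] The orientable double branched cover $\tilde X(n)$ of $X(n)$ is the Dehn filling of $E$ along the slopes $\mu_\ell\pm n\lambda_\ell$, $1\leq\ell\leq 2r$, with signs that do not depend on $n$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{L:ABSORB}, the attaching maps $f\circ\tau^n$ and $f$ are homotopic. Since $(W,\partial W)$ is a CW pair, the two adjunction spaces are homotopy equivalent \cite[Proposition~0.18]{H}.

Each annulus in the support of $\tau$ lifts to two disjoint annuli. So $\tau$ lifts to a product $\tilde\tau$ of Dehn twists, one along each component of $L$, and $\tilde\tau$ commutes with $\iota$. Glue $\tilde W$ to the $\tilde Y_i$ by $\tilde\tau^n$. The result is an orientable manifold with a smooth orientation-reversing involution whose quotient is $X(n)$, so it is $\tilde X(n)$. Finally, regluing along a surface by the $n$-th power of a Dehn twist is the same as $\pm1/n$ surgery on the curve of the twist, with the framing given by the surface \cite{Lic}.
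\end{proof}

\section{Hyperbolicity and topological rigidity}
\label{S:RIGIDITY}

We keep the notation of Section~\ref{S:CONSTRUCTIONS}. To tell the spaces $X(n)$ apart, we first show that the link $L$ is hyperbolic.

\begin{lem}
\label{L:HYPERBOLIC}
The manifold $E$ satisfies the hypotheses of Theorem~\ref{T:THURSTON}.
\end{lem}

\begin{proof}
Let $A\subset\partial\tilde W$ be a union of disjoint closed annular neighborhoods of the components of $L$, and let $F$ be the closure of $\partial\tilde W\setminus A$. As a tubular neighborhood of $L$ we take $A\times[-1,1]$, inside a bicollar of $\partial\tilde W$. Then $F$ is properly embedded in $E$ and cuts it into a copy of $\tilde W$ and copies of the handlebodies $\tilde Y_i$. In the boundary of each of these pieces, the annuli of $A$ correspond to the part that lies in $\partial E$.

The components of $F$ are $\pi_1$-injective in the $\tilde Y_i$ by Lemma~\ref{L:WORDS}. They are also $\pi_1$-injective in $\tilde W$, because the curves of $L$ are essential in $\partial\tilde W$ and this surface is totally geodesic. All pieces are irreducible. It follows that $E$ is irreducible and that the fundamental groups of the pieces inject into $\pi_1(E)$. In particular, $\pi_1(E)$ contains a free group of rank three and is not virtually abelian.

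It remains to consider subgroups isomorphic to $\Z^2$. In the universal cover $\hat E$ of $E$, call the components of the preimage of $F$ \emph{walls}. They cut $\hat E$ into \emph{chambers}, each of which is a universal cover of a piece. The boundary of a chamber is made of walls and of \emph{strips}, the latter being the universal covers of the annuli of $A$. The strips lie in $\partial\hat E$. Each boundary line of a wall lies in exactly one strip of each of the two adjacent chambers. We claim that, if $g\in\pi_1(E)$ is non-trivial and preserves a chamber $C$, then:
\begin{itemize}
\item[(i)] The element $g$ preserves at most one strip of $C$.
\item[(ii)] If $C$ covers $\tilde W$ and $g$ preserves each of two distinct walls of $C$, then these walls adjoin a common $g$-invariant strip of $C$.
\end{itemize}

If $C$ covers some $\tilde Y_i$, then (i) is part~2 of Lemma~\ref{L:WORDS}. Suppose that $C$ covers $\tilde W$. Then $C$ is a convex subset of $\mathbb{H}^3$ bounded by disjoint geodesic planes, and $g$ is loxodromic since $\tilde W$ is compact. A $g$-invariant plane contains the axis of $g$. Hence all $g$-invariant walls and strips of $C$ lie in a single boundary plane $\Pi$, which covers some $\partial\tilde Y_i$. The two curves of $L$ in this surface are disjoint, essential and not isotopic, so their geodesic representatives are disjoint simple closed geodesics. Consequently, distinct strips in $\Pi$ are at finite Hausdorff distance from distinct geodesics. As $g$ preserves only one geodesic, (i) follows.

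The walls and strips in $\Pi$ are the vertices and edges of a tree. If $g$ fixes two vertices of this tree, it fixes every edge between them. By (i) there is only one such edge, which proves (ii).

Now let $G\subset\pi_1(E)$ be isomorphic to $\Z^2$. It acts, without inversions, on the Bass--Serre tree whose vertices are the chambers and whose edges are the walls. It fixes no vertex, because neither $\pi_1(\tilde W)$ nor a free group contains $\Z^2$. Therefore $G$ preserves a line in the tree and acts on it by translations \cite[Section~I.6.5]{Se}. Let $C_j$, $j\in\Z$, be the consecutive chambers of this line, numbered so that $C_j$ covers $\tilde W$ exactly when $j$ is even. Let $\omega_j$ be the wall between $C_j$ and $C_{j+1}$. The translation homomorphism $G\to\Z$ has non-trivial kernel, so some $g\neq1$ in $G$ preserves every $C_j$ and every $\omega_j$.

For even $j$, property (ii) gives a $g$-invariant strip $\sigma_j$ of $C_j$ that adjoins $\omega_{j-1}$ and $\omega_j$. The lines $\sigma_j\cap\omega_j$ and $\sigma_{j+2}\cap\omega_{j+1}$ are $g$-invariant, and so are the strips of $C_{j+1}$ that contain them. By (i), these two strips coincide. Call this strip $\sigma_{j+1}$.

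Thus every $C_j$ has exactly one $g$-invariant strip $\sigma_j$, and consecutive strips meet. Their union is connected, so it lies in one component of $\partial\hat E$. An element of $G$ permutes the $C_j$ and commutes with $g$, so it permutes the $\sigma_j$. Hence $G$ preserves this component of $\partial\hat E$, that is, $G$ is peripheral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
By Proposition~\ref{P:TWIST}, Lemma~\ref{L:HYPERBOLIC} and Theorem~\ref{T:THURSTON}, the manifolds $\tilde X(n)$ are hyperbolic for large $n$. Their volumes are less than $\vol(E)$ and converge to $\vol(E)$. We may therefore choose $n_1<n_2<\cdots$ so that the $\tilde X(n_j)$ are hyperbolic with strictly increasing volumes. Let $X_j=X(n_j)$.

By Theorem~\ref{T:DL}, the covering involution of $\tilde X(n_j)$ preserves a hyperbolic metric. With the quotient metric, $X_j$ is a hyperbolic Alexandrov space of volume $\vol(\tilde X(n_j))/2$. It is homotopy equivalent to $X$ by Proposition~\ref{P:TWIST}. By Mostow rigidity, the groups $\pi_1(\tilde X(n_j))$ are pairwise non-isomorphic. Since they are topological invariants of the spaces $X_j$, no two of these spaces are homeomorphic.
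\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:BOREL}]
Suppose that $X$ is a manifold and that $X'$ is a closed Alexandrov $3$-space homotopy equivalent to it. Then $\chi(X')=0$, so $X'$ is a manifold by \eqref{EQ:EULER}. Homotopy equivalent closed aspherical $3$-manifolds are homeomorphic. In the orientable case this is a consequence of geometrization \cite[Section~2.1]{AFW}. In the non-orientable case the manifolds are $P^2$-irreducible and Haken, and Heil's theorem \cite{He} applies. Thus 1 implies 2. Clearly 2 implies 3, and 3 implies 1 by Theorem~\ref{THM:MAIN}.

Poincar\'e duality shows that 1 implies 4. Conversely, let $\pi_1(X)$ be a Poincar\'e duality group. Its formal dimension is three, because $H_3(X;\Z_2)\neq0$ and the homology of $X$ vanishes in higher degrees. Duality with $\Z_2$ coefficients gives $\chi(X)=0$, and $X$ is a manifold by \eqref{EQ:EULER}.
\end{proof}

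\begin{rem}
\label{R:IRREDUCIBLE}
A hyperbolic Alexandrov $3$-space $\mathbb{H}^3/\Gamma$ is irreducible: a smooth sphere in its manifold part bounds a ball, and a smooth two-sided projective plane there bounds a cone over $\RP^2$. Indeed, the preimage of such a surface in $\mathbb{H}^3$ is a union of disjoint spheres. The balls they bound are congruent, hence not nested, hence disjoint. The stabilizer of one of these balls is finite, so it is trivial or generated by a point reflection. The surface bounds the quotient of the ball by its stabilizer, which in the second case is a cone over $\RP^2$ by \cite{Liv}. In particular, the collapsing hypothesis cannot be dropped from part~2 of Theorem~\ref{THM:KNOWN}.
\end{rem}

\begin{cor}
\label{C:HIGHER}
For every $d\geq3$ there are infinitely many closed, aspherical Alexandrov $d$-spaces that are homotopy equivalent and pairwise non-homeomorphic.
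\end{cor}

\begin{proof}
Take a closed aspherical Alexandrov $3$-space that is not a manifold (see \cite{K} or Section~\ref{S:CAT}), and let $X_j$ be the spaces constructed from it in the proof of Theorem~\ref{THM:MAIN}. The products $X_j\times T^{d-3}$ are aspherical and homotopy equivalent. Local homology shows that the set of manifold points of $X_j\times T^{d-3}$ is $(X_j)_{\mathrm{reg}}\times T^{d-3}$. The orientation cover of this set has fundamental group $\pi_1(\tilde X_j)\times\Z^{d-3}$. The quotient of this group by its center is $\pi_1(\tilde X_j)$, which determines $j$.
\end{proof}

\section{Non-positive curvature and rigidity}
\label{S:CAT}

Regluing by a Dehn twist gives no control of upper curvature bounds. To prove Theorem~\ref{THM:CAT} we start instead with a locally $\mathrm{CAT}(0)$ polyhedron with a single non-manifold point, and split this point into cone points over $\RP^2$ in many ways. In this section all homology groups have coefficients in $\Z_2$.

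\subsection*{Codes}
A subspace $\Lambda$ of a $\Z_2$-vector space with a non-degenerate symmetric bilinear form is \emph{self-dual} if $\Lambda=\Lambda^{\perp}$. A \emph{self-dual code} of length $2r$ is a self-dual subspace of $\Z_2^{2r}$ with the standard form. The number of such codes is
\begin{equation}
\label{EQ:COUNT}
\prod_{i=1}^{r-1}(2^i+1)\geq 2^{r(r-1)/2}
\end{equation}
(see \cite[Chapter~19]{MS}).

Let $X$ be a closed Alexandrov $3$-space with topologically singular points $p_1,\ldots,p_{2r}$. Its \emph{code} $\code(X)$ is the image of the map
\[
H_2(X)\longrightarrow\bigoplus_{i=1}^{2r}H_2(X,X\setminus\{p_i\})\cong\bigoplus_{i=1}^{2r}H_1(\RP^2)=\Z_2^{2r}
\]
(cf.\ \cite{KP,Pu}). Up to a permutation of the coordinates, it is a homeomorphism invariant.

\subsection*{Crosscap systems}
Let $N$ be the connected sum of $2r$ projective planes, with a fixed PL structure. A \emph{crosscap system} is a tuple $m=(\Mo_1,\ldots,\Mo_{2r})$ of disjoint PL M\"obius bands in $N$ such that the closure of their complement is a sphere with $2r$ holes. The cores of the bands form an orthonormal basis of $H_1(N)$ for the intersection form. This basis defines an isometry
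\[
\kappa_m\colon H_1(N)\longrightarrow\Z_2^{2r}.
\]
The $i$-th coordinate of $\kappa_m$ is the natural map to
\[
H_1(N,N\setminus\operatorname{int}\Mo_i)\cong H_1(\Mo_i,\partial\Mo_i)=\Z_2.
\]

The next lemma combines two known facts, that transvections act transitively on self-dual subspaces and that they are induced by Dehn twists. We include the short argument.

\begin{lem}
\label{L:CROSSCAPS}
For every self-dual subspace $\Lambda\subset H_1(N)$ and every self-dual code $\code\subset\Z_2^{2r}$, there is a crosscap system $m$ with $\kappa_m(\Lambda)=\code$.
\end{lem}

\begin{proof}
Take any crosscap system $m_0$ and let $\Lambda'=\kappa_{m_0}^{-1}(\code)$. It suffices to find a PL homeomorphism $\varphi$ of $N$ with $\varphi_*\Lambda'=\Lambda$, for then $m=\varphi(m_0)$ will do.

If $\Lambda'\neq\Lambda$, choose $x'\in\Lambda'\setminus\Lambda$ and $x\in\Lambda$ with $x\cdot x'=1$. The class $y=x+x'$ is non-zero and $y\cdot y=0$. It is represented by a simple closed curve passing once through each crosscap that occurs in $y$, and this curve is two-sided since $y\cdot y=0$. A Dehn twist along it induces the map $T(z)=z+(z\cdot y)y$. This map fixes $\Lambda\cap\Lambda'$ pointwise and sends $x'$ to $x\in\Lambda\setminus\Lambda'$. Hence $\Lambda\cap T\Lambda'$ is strictly larger than $\Lambda\cap\Lambda'$. Repeating this step finitely many times yields $\varphi$.
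\end{proof}

\subsection*{Hyperbolization}
We use Gromov's M\"obius band procedure $h$ for finite cubical complexes. It leaves the $1$-skeleton unchanged. Inductively, it replaces each cube $\sigma$ of dimension at least two by the quotient of $h(\partial\sigma)\times[-1,1]$ by the free involution that acts as the central symmetry of $\sigma$ on the first factor and as $-1$ on the second. We apply it to simplicial complexes after the standard subdivision of simplices into cubes, which does not change the links of the original vertices. We need the following properties (see \cite[Section~3.4]{Gr}, \cite[Section~4]{DJ} and \cite[Section~5.2]{DM}).

\begin{thm}[Gromov]
\label{T:GROMOV}
Let $Z$ be a finite cubical complex. The procedure $h$ assigns to $Z$ a compact piecewise Euclidean polyhedron $h(Z)$, and to each subcomplex $J$ a subpolyhedron $h(J)$, so that the following hold:
\begin{itemize}
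\item[(1)] The assignment $J\mapsto h(J)$ preserves unions, intersections and connectedness, and takes each vertex to a point.
\item[(2)] Each $h(J)$ is locally $\mathrm{CAT}(0)$, and it is locally convex in $h(J')$ whenever $J\subset J'$.
\item[(3)] Links are preserved. That is, if $\sigma$ is a cube, then each point of $h(\sigma)\setminus h(\partial\sigma)$ has a neighborhood in $h(Z)$ that is PL homeomorphic to a neighborhood in $Z$ of an interior point of $\sigma$, by a pointed homeomorphism that matches $h(J)$ with $J$ for all subcomplexes $J$.
\end{itemize}
\end{thm}

There are only finitely many isometries $H_1(N)\to\Z_2^{2r}$. Fix a finite family $\mathcal{M}$ of crosscap systems that realizes every isometry of the form $\kappa_m$. The surface $N$ bounds a compact, connected $3$-manifold $U$, for instance a boundary connected sum of $r$ solid Klein bottles. Triangulate $U$ so that all bands of all systems in $\mathcal{M}$ are subcomplexes. Let
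\[
Z=U\cup_N(v*N)\qquad\text{and}\qquad Q=h(Z),
\]
where $v*N$ is the cone over $N$ with a new vertex $v$. By Theorem~\ref{T:GROMOV}, the space $Q$ is connected, and it is a $3$-manifold away from one point, again denoted by $v$, whose link is identified with $N$.

Let $\Lambda$ be the image of $H_2(Q)$ in $H_2(Q,Q\setminus\{v\})\cong H_1(N)$. If $U'$ is the complement of an open conical neighborhood of $v$ in $Q$, then $H_2(Q)\cong H_2(U',N)$, and $\Lambda$ is the kernel of $H_1(N)\to H_1(U')$. Since $N=\partial U'$, Poincar\'e--Lefschetz duality shows that $\Lambda$ is self-dual.

\begin{prop}
\label{P:SPLITTING}
For every $m\in\mathcal{M}$ there is a closed Alexandrov $3$-space $X_m$ with $2r$ topologically singular points such that:
\begin{itemize}
\item[1.] $X_m$ is homotopy equivalent to $Q$.
\item[2.] $X_m$ admits a locally $\mathrm{CAT}(0)$ metric.
\item[3.] $\code(X_m)=\kappa_m(\Lambda)$.
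\end{itemize}
\end{prop}

\begin{proof}
Let $m=(\Mo_1,\ldots,\Mo_{2r})$ and let $\Sigma\subset N$ be the complementary sphere with holes. Consider the subcomplexes
\[
Z_0=U\cup(v*\Sigma),\qquad Z_i=v*\Mo_i\quad(1\leq i\leq2r),
\]
which cover $Z$. For $i\geq1$, the intersection $P_i=Z_0\cap Z_i=\Mo_i\cup(v*\partial\Mo_i)$ is a closed surface. Any two of $Z_1,\ldots,Z_{2r}$ meet only in $v$. Away from $v$, the complex $Z_i$ is a $3$-manifold with boundary $P_i$, and $Z_0$ is a $3$-manifold with boundary $P_1\cup\cdots\cup P_{2r}$. The link of $v$ is $\Mo_i$ in $Z_i$ and $\Sigma$ in $Z_0$. By Theorem~\ref{T:GROMOV}, the same statements hold for the subspaces $Q_i=h(Z_i)$ and $S_i=h(P_i)$ of $Q$.

Take disjoint copies of $Q_0,\ldots,Q_{2r}$, and write $v_i$ for the copy of $v$ in $Q_i$. Define $X_m$ by attaching, for each $i\geq1$, a cylinder $S_i\times[0,1]$, with $S_i\times\{0\}$ identified with $S_i\subset Q_0$ and $S_i\times\{1\}$ identified with $S_i\subset Q_i$.

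Collapsing the cylinders onto their bases defines a map $q\colon X_m\to Q$. This is the natural map from the double mapping cylinder of the diagram
\[
Q_0\longleftarrow\bigsqcup_{i\geq1}S_i\longrightarrow\bigsqcup_{i\geq1}Q_i
\]
to its pushout. The right-hand arrow is a cofibration, so $q$ is a homotopy equivalence. This proves part~1, and shows that $X_m$ is connected.

Since each $S_i$ is a closed surface, $X_m$ is a $3$-manifold without boundary away from $v_0,\ldots,v_{2r}$. The link of $v_0$ is $\Sigma$ with a disk attached to each boundary circle, which is a sphere. For $i\geq1$, the link of $v_i$ is $\Mo_i$ with a disk attached, which is a projective plane. So $X_m$ carries an Alexandrov metric, and its topologically singular points are $v_1,\ldots,v_{2r}$.

For part~2, give the cylinders their product metrics and assemble $X_m$ from $Q_0$ one piece at a time. At each step, two locally $\mathrm{CAT}(0)$ spaces are glued along a copy of $S_i$ that is compact and locally convex in both. By Reshetnyak's gluing theorem \cite[Chapter~II.11]{BH}, the result is locally $\mathrm{CAT}(0)$ and both spaces are locally convex in it, so the process can continue.

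For part~3, triangulate $Q$ so that the $Q_i$ are subcomplexes, and give the cylinders the product cell structure. Let $z$ be a cellular $2$-cycle in $X_m$. The $i$-th coordinate of its image in $\Z_2^{2r}$ is the class of the link of $z$ at $v_i$ in
\[
H_1(\Mo_i\cup D^2)\cong H_1(\Mo_i\cup D^2,D^2)\cong H_1(\Mo_i,\partial\Mo_i).
\]
As a relative chain, this link is determined by the coefficients of $z$ on the triangles of $Q_i$ that do not lie in $S_i$. The cycle $q_{\#}z$ has the same coefficients on these triangles, because $q$ maps the cylinders into $Q_0$, and $Q_j\cap Q_i\subset S_i$ for all $j\neq i$. Hence the image of $z$ in $\Z_2^{2r}$ is obtained by applying $\kappa_m$ to the class of the link of $q_{\#}z$ at $v$. Since $q_*$ is an isomorphism on $H_2$, we conclude that $\code(X_m)=\kappa_m(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:CAT}]
By Lemma~\ref{L:CROSSCAPS}, the choice of $\mathcal{M}$ and Proposition~\ref{P:SPLITTING}, every self-dual code of length $2r$ equals $\code(X_m)$ for some $m\in\mathcal{M}$. The spaces $X_m$ are all homotopy equivalent to $Q$. They admit locally $\mathrm{CAT}(0)$ metrics, and in particular they are aspherical. Homeomorphic spaces have codes that differ by a permutation of the coordinates, so each homeomorphism type accounts for at most $(2r)!$ codes. The theorem now follows from \eqref{EQ:COUNT}.
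\end{proof}

\begin{rem}
Eight singular points suffice for a counterexample of this kind. The sum of four copies of the code $\{00,11\}$ and the extended Hamming code are both self-dual of length eight, and only the first contains a word of weight two. We do not know whether one homotopy type can contain infinitely many closed Alexandrov $3$-spaces, up to homeomorphism, that admit locally $\mathrm{CAT}(0)$ metrics.
\end{rem}

\end{document}
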